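# The directed Gyárfás–Sumner conjecture is false, even for directed paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aboulker, Charbit and Naserasr conjectured that oriented graphs with bounded clique number and no induced copy of a fixed oriented forest have bounded dichromatic number. We disprove this: it fails for the directed path on six vertices. For the directed path on ten vertices, we construct counterexamples that have no short odd cycles, and no acyclic set of linear size. We also give a tree for which every orientation is a counterexample, even among triangle-free oriented graphs. Consequently, the conjecture fails for every orientation of almost every tree.

## 1. Introduction

An *oriented graph* is a finite digraph with no loops, parallel arcs or opposite arcs. A vertex set is *acyclic* if it induces no directed cycle. The *dichromatic number* $\vec\chi(D)$ is the least number of acyclic sets covering $V(D)$. The parameters $\chi,\omega,\alpha$, and the terms girth, odd cycle and forest, refer to the underlying undirected graph. We write $|D|$ for the number of vertices and $\vec P_t$ for the directed path on $t$ vertices. A digraph is *$F$-free* if it has no induced copy of $F$.

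The Gyárfás–Sumner conjecture says that graphs of bounded clique number that exclude a fixed induced forest have bounded chromatic number. Aboulker, Charbit and Naserasr proposed the following directed analogue.

**Conjecture ([3]).** *For every oriented forest $F$ and every $k$, the $F$-free oriented graphs of clique number at most $k$ have bounded dichromatic number.*

### Previous results

- The conjecture holds for oriented stars, by Chudnovsky, Scott and Seymour [10].
- It holds for every orientation of the four-vertex path, by [10] and by Cook, Masařík, Pilipczuk, Reinald and Souza [11]. Hence it holds for all oriented trees with at most four vertices.
- Triangle-free $\vec P_6$-free oriented graphs have bounded dichromatic number, by Aboulker, Aubian, Charbit and Thomassé [2].
- The triangle-free case holds for most oriented trees with five vertices, by recent work of Mahmoud, Prazyan and Ratul [17].
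- For each $l$, the $\vec P_l$-free oriented graphs with no directed cycle shorter than $l$ have dichromatic number bounded in terms of their clique number, by Carbonero, Hompe, Moore and Spirkl [8].

The conjecture was still open in December 2026 [17]. So was its special case for paths [4, Conjecture 5.4.4], whose undirected counterpart is a classical theorem of Gyárfás. Cook et al. [11] asked whether triangle-free oriented graphs excluding some induced oriented path can have unbounded dichromatic number.

A different prediction of [3], about star forests and non-transitive tournaments, was refuted in [1, 5, 9]. Those examples have unbounded clique number, so they do not affect the conjecture above.

### New results

**Theorem 1.** *There are $\vec P_6$-free oriented graphs with clique number at most $4$ and arbitrarily large dichromatic number.*

Thus the smallest tree that violates the conjecture has five or six vertices, and $\vec P_5$ is the only directed path left undecided.

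The next theorem answers the question of Cook et al. Bounded dichromatic number would give an acyclic set of linear size, and even this weaker conclusion fails.

**Theorem 2.** *For every $g\ge3$ and $\varepsilon>0$ there is a $\vec P_{10}$-free oriented graph $D$, with no odd cycle of length at most $g$, in which every acyclic set has at most $\varepsilon|D|$ vertices. There is also a $\vec P_7$-free oriented graph of clique number at most $3$ with the same bound on its acyclic sets.*

One might hope to repair the conjecture by allowing only forests without long directed paths, or by choosing a suitable orientation of each forest. Neither repair works.

An orientation is *antidirected* if every vertex is a source or a sink. Let $T_1$ be the ten-vertex tree obtained from a path $v_0v_1\cdots v_6$ by attaching one leaf to each of $v_2,v_3,v_4$. Let $T_2$ be the rooted tree of height $11$ in which every vertex of depth at most $10$ has five children.

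**Theorem 3.** *Let $F$ be an antidirected orientation of $T_1$, or an arbitrary orientation of $T_2$. For every $g\ge3$ there are $F$-free oriented graphs with no odd cycle of length at most $g$ and arbitrarily large dichromatic number.*

Schwenk [18] proved that the proportion of unlabelled $n$-vertex trees containing a given tree tends to $1$. This gives the following consequence.

**Corollary 4.** *The following holds for a proportion tending to $1$ of the $n$-vertex trees $T$. For every orientation $F$ of $T$ and every tournament $H$ with at least three vertices, the oriented graphs that are both $F$-free and $H$-free have unbounded dichromatic number.*

Excluding a tournament with at most two vertices trivially bounds the dichromatic number. So Corollary 4 settles Problem (P2) of [3], which asks which pairs $(H,F)$ bound it, for all orientations of almost all trees.

### The idea

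Kierstead and Trotter [15] constructed $\vec P_4$-free triangle-free digraphs of large *chromatic* number from an orientation of Zykov's graphs. Carbonero, Hompe, Moore and Spirkl [7] added arcs to these graphs according to the residues of path lengths. We use the same device to bound cliques.

The difficulty is to force monochromatic directed cycles without creating long induced directed paths. In our constructions, long arcs point forward and short arcs point backward. A long run of short arcs closes a directed cycle, so it cannot occur in an induced path. A brief run cannot undo the progress made by the long arcs around it. An induced directed path must therefore keep moving forward, and this soon forces a chord.

## 2. Standard tools

We use the following easy case of the Gallai–Roy theorem.

> **(GR)** An acyclic digraph with no directed path of $r$ arcs has chromatic number at most $r$.

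To see this, colour each vertex by the length of a longest directed path ending there.

**Lemma 5** (see [7, 15]). *For every $k$ there is an acyclic digraph $Z_k$ with $\chi(Z_k)\ge k$ and with at most one directed path between any two vertices.*

*Proof.* Let $Z_1$ be a single vertex. To build $Z_{k+1}$, take $k$ disjoint copies of $Z_k$. For each choice of one vertex from every copy, add a new vertex with arcs to the chosen vertices. This preserves acyclicity and uniqueness of directed paths.

In a proper $k$-colouring, each copy would use all $k$ colours. Some new vertex would then have neighbours of all $k$ colours, which is impossible. ∎

A *$k$-window* of an acyclic digraph is a directed path $x=(x_0,\dots,x_{k-1})$ with $k$ vertices. The next lemma is the usual line-digraph argument [14].

**Lemma 6.** *Fix positive integers $k,r,c$, and let $Z$ be an acyclic digraph of sufficiently large chromatic number. For every $c$-colouring of the $k$-windows of $Z$, there is a $(k+r)$-window whose $r+1$ consecutive $k$-windows have the same colour.*

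*Proof.* Let $L_j$ be the digraph on the $j$-windows that has an arc
$$(z_0,\dots,z_{j-1})\to(z_1,\dots,z_j)$$
for each $(j+1)$-window $(z_0,\dots,z_j)$. Then $L_1=Z$, every $L_j$ is acyclic, and $L_{j+1}$ is the line digraph of $L_j$.

Given a proper colouring of $L_{j+1}$, label each vertex of $L_j$ by the set of colours on its outgoing arcs. For an arc $x\to y$, the colour of that arc belongs to the label of $x$ but not to the label of $y$. Hence $\chi(L_j)\le2^{\chi(L_{j+1})}$.

It follows that $\chi(L_k)>cr$ when $\chi(Z)$ is large enough. By (GR), some colour class in $L_k$ contains a directed path of $r$ arcs. This path gives the required window. ∎

## 3. The directed path on six vertices

*Proof of Theorem 1.* Take $Z=Z_k$ from Lemma 5. Write $a\le b$ if $Z$ has a directed path from $a$ to $b$, possibly of length zero, and let $d(a,b)$ be its length. This defines a partial order. Since directed paths are unique,
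$$d(a,c)=d(a,b)+d(b,c)\qquad\text{whenever }a\le b\le c.$$

The vertices of $D$ are the $4$-windows $x=(x_0,x_1,x_2,x_3)$ of $Z$. Write
$$x\prec y\quad\text{if}\quad x_2\le y_1\ \text{ and }\ d(x_2,y_1)\text{ is even}.$$
There are three types of arcs $x\to y$.

- **Type S:** $(x_0,x_1,x_2)=(y_1,y_2,y_3)$.
- **Type L:** $x\prec y$, and $y\to x$ is not an arc of type S.
- **Type E:** $x_2\le y_0$ and $x_3\le y_1$, with $d(x_2,y_0)\equiv d(x_3,y_1)\equiv0\pmod4$.

In particular, $x$ and $y$ are adjacent whenever $x\prec y$.

**$D$ is an oriented graph with $\omega(D)\le4$.** Consider an arc $x\to y$.

- In type S, we have $y_1<x_1$ and $d(y_1,x_1)=1$.
- In type L, we have $x_1<y_1$ and $d(x_1,y_1)$ is odd.
- In type E, we have $x_1<y_1$ and $d(x_1,y_1)\equiv2\pmod4$.

So there are no loops, and each arc has exactly one type. In a pair of opposite arcs, exactly one would have type S. The other cannot have type L, by definition, and cannot have type E, by parity.

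In a clique, the coordinates $x_1$ are distinct and form a chain. No two of them are at a distance divisible by $4$. Their distances from the least one are therefore distinct modulo $4$, so the clique has at most four vertices.

**$D$ is $\vec P_6$-free.** Consider a directed path $x\to y\to z$ or $x\to y\to z\to w$, and record the types of its arcs in order. In each of the following cases its ends are adjacent.

| Types | Relations in $Z$ | Conclusion |
|---|---|---|
| SS | $z_2=x_0$ and $z_3=x_1$ | $z\to x$ has type E |
| SE | $x_2=y_3\le z_1$ | $x\prec z$ |
| ES | $x_2\le y_0=z_1$ | $x\prec z$ |
| LE | $x_2\le y_1<y_3\le z_1$ | $x\prec z$ |
| EL | $x_2\le y_0<y_2\le z_1$ | $x\prec z$ |
| LSL | $x_2\le y_1=z_2\le w_1$ | $x\prec w$ |
| LLL | $x_2\le y_1<y_2\le z_1<z_2\le w_1$ | $x\prec w$ |
| EEE | $x_{i+2}\le y_i<y_{i+2}\le z_i<z_{i+2}\le w_i$ for $i=0,1$ | $x\to w$ has type E |

In this table, every sign $\le$ represents a path of even length, and in the last row that length is divisible by $4$. The signs $<$ contribute total length $2$ in each of the rows LE, EL and LLL. They contribute total length $4$ to each chain in the row EEE. This verifies all the conclusions.

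The sequence of types along an induced directed path therefore contains none of these eight patterns consecutively. If it contains E, then it consists only of E's and has length at most two.

Otherwise it consists of S's and L's. An S that is neither first nor last would create SS or LSL. So all interior letters are L, and there are at most two of them. In either case the path has at most four arcs, and $D$ is $\vec P_6$-free.

**The dichromatic number is large.** By the row SS, the three consecutive $4$-windows of any $6$-window form a directed triangle in $D$. Fix $c$. By Lemma 6, when $k$ is large enough, every $c$-colouring of $D$ makes one of these triangles monochromatic. Hence $\vec\chi(D)>c$. ∎

## 4. No short odd cycles and no large acyclic sets

We prove the following more general statement.

**Theorem 7.** *Let $m\ge1$, $p\ge2$ and $g\ge3$ be integers with $p\nmid m+1$, and let $\varepsilon>0$. There is a nonempty oriented graph $D$ such that:*

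1. *$D$ has no directed cycle of length less than $m+2$;*
2. *$\omega(D)\le p$, and if $p=2$ then $D$ has no odd cycle of length at most $g$;*
3. *$D$ is $\vec P_{3m+4}$-free;*
4. *every acyclic set of $D$ has at most $\varepsilon|D|$ vertices.*

Theorem 2 consists of the cases $(m,p)=(2,2)$ and $(m,p)=(1,3)$. Taking $m=l-2$ and $p=l$ also shows that, for every $l\ge3$, the theorem of [8] quoted above becomes false when $\vec P_l$ is replaced by $\vec P_{3l-2}$.

A *walk* in an oriented graph may traverse each arc forward $(+)$ or backward $(-)$. Its *height* is the number of forward steps minus the number of backward steps. With $m$ fixed, call a walk *rising* if its sequence of steps has the form
$$(+)^{m+1}\,(-)^{j_1}\,(+)^{m+1}\cdots(-)^{j_{r-1}}\,(+)^{m+1},
\qquad r\ge1,\quad 0\le j_i\le m.$$
Joining two rising walks by at most $m$ backward steps gives another rising walk.

**Proposition 8.** *For every $m\ge1$ and $\eta>0$ there is a positive integer $M$ with the following property. For every $q$ there is a nonempty acyclic oriented graph $G$ of girth greater than $q$ such that $\alpha(G)\le4\eta|G|$ and every rising walk in $G$ has length at most $M$.*

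It is essential that $M$ does not depend on $q$. We first deduce the theorem from this proposition.

### 4.1. Proof of Theorem 7

Apply Proposition 8 with $\eta=\varepsilon/(4(m+1))$, and then take $q=gM$. Define $D$ on $V(G)$ by including the arc $x\to y$ if either

- $y\to x$ is an arc of $G$, or
- $G$ has a rising walk from $x$ to $y$ whose height is not divisible by $p$.

Call the arcs satisfying the first condition *short*, and all other arcs *long*. Assign to each arc $x\to y$ a *witness* walk from $x$ to $y$ in $G$. For a short arc, this is the single backward step. For a long arc, it is a rising walk as in the second condition. Every witness has length at most $M$ and height nonzero modulo $p$.

A directed path of $m+1$ arcs in $G$ is a rising walk of height $m+1$. Since $p\nmid m+1$, we obtain:

> **(∗)** If $v_0\to v_1\to\cdots\to v_{m+1}$ is a directed path in $G$, then $v_0\to v_{m+1}\to v_m\to\cdots\to v_0$ is a directed cycle in $D$.

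**Property 1.** Suppose $D$ has a directed cycle of length at most $m+1$, where we include loops and pairs of opposite arcs. Since $G$ is acyclic, this cycle contains a long arc. It therefore contains at most $m$ short arcs.

Go around the cycle repeatedly, starting and ending with a long arc, and concatenate the witnesses. This produces arbitrarily long rising walks in $G$, a contradiction. In particular, $D$ is an oriented graph.

**Property 2.** The edges of a closed walk of length at most $gM$ in $G$ form a tree. Such a walk traverses each edge equally often in both directions, so its height is zero.

Suppose $v_0,\dots,v_p$ form a clique in $D$. For $i<j$, let $h_{ij}$ be the height of the witness between $v_i$ and $v_j$, traversed from $v_i$ to $v_j$. Each $h_{ij}$ is nonzero modulo $p$. For $0<i<j$, three witnesses form a closed walk of length at most $3M$, so
$$h_{0j}=h_{0i}+h_{ij}.$$
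Thus $h_{01},\dots,h_{0p}$ are nonzero and pairwise distinct modulo $p$, which is impossible.

If $p=2$, every witness has odd height. An odd cycle of length at most $g$ in $D$ would give a closed walk in $G$ of odd height and length at most $gM$. This is also impossible.

**Property 3.** Let $P$ be an induced directed path in $D$. By (∗), it has no $m+1$ consecutive short arcs.

Suppose $P$ has at least three long arcs. Let the witnesses of the first three have heights $h_1,h_2,h_3$. Suppose there are $i$ short arcs between the first two, and $j$ between the second and third. Since $i,j\le m$, concatenating witnesses along $P$ gives three rising walks, of heights
$$A=h_1-i+h_2,\qquad B=h_2-j+h_3,\qquad C=h_1-i+h_2-j+h_3.$$
We have $A+B-C=h_2\not\equiv0\pmod p$, so at least one of $A,B,C$ is nonzero modulo $p$. The ends of the corresponding walk are adjacent in $D$. They are also nonconsecutive vertices of $P$, a contradiction.

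So $P$ has at most two long arcs and at most three runs of short arcs. It has at most $3m+2$ arcs, and hence at most $3m+3$ vertices.

**Property 4.** Let $X$ be acyclic in $D$. By (∗), $G[X]$ has no directed path of $m+1$ arcs. By (GR),
$$|X|\le(m+1)\alpha(G)\le\varepsilon|D|.\qquad\blacksquare$$

### 4.2. Graphs with no long rising walks

Put $K=m(m+1)$. Let $\Gamma_n$ be the digraph whose vertices are the increasing tuples $x=(x_0,\dots,x_K)$ from $[n]=\{1,\dots,n\}$, with an arc $x\to y$ when
$$x_0<\cdots<x_m<y_0<x_{m+1}<y_1<\cdots<x_K<y_{K-m}<\cdots<y_K.$$
Precisely, $x\to y$ if and only if
$$x_{i+m}<y_i\quad(0\le i\le K-m)
\qquad\text{and}\qquad
y_i<x_{i+m+1}\quad(0\le i<K-m).\tag{1}$$
The coordinate $x_0$ increases along arcs, so $\Gamma_n$ is acyclic. Its underlying graph is a generalized Specker graph; see [6] for background on graphs of this kind.

**Lemma 9.** *Every rising walk in $\Gamma_n$ has length at most $(2m+1)n$.*

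*Proof.* If there is a directed path of $m+1$ arcs from $x$ to $y$, iterating the first inequality in (1) gives $x_K<y_0$.

If there is a directed path of $j$ arcs from $x$ to $y$, where $1\le j\le m$, iterating the second inequality gives
$$y_0<x_{j(m+1)}\le x_K.$$
The conclusion $y_0<x_K$ also holds for $j=0$.

Now take a rising walk with $r$ forward blocks, the $i$-th going from $a^i$ to $b^i$. There is a directed path of at most $m$ arcs from $a^{i+1}$ to $b^i$. Therefore
$$a^i_K<b^i_0<a^{i+1}_K.$$
Hence $r\le n$, and the walk has length at most $(2m+1)n$. ∎

The *fractional chromatic number* $\chi_f$ is the least $t$ for which there is a random independent set containing each vertex with probability at least $1/t$.

The next lemma goes back to Erdős, Hajnal and Szemerédi [13] for the classical Specker graph, which is the case $m=1$. We give a proof for all $m$. It uses the interchange of limits in Hilbert space known as stability [16].

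**Lemma 10.** *For fixed $m$, the numbers $\chi_f(\Gamma_n)$ are unbounded.*

*Proof.* Suppose otherwise. Then there is $\delta>0$ such that every $\Gamma_n$ has a random independent set $I_n$ containing each vertex with probability at least $\delta$.

Put $k=K+1$, and identify increasing tuples with $k$-sets. The *type* of an ordered pair $(x,y)$ of disjoint $k$-sets is the word in the letters X and Y that records, in increasing order, which set contains each element of $x\cup y$. The arcs of $\Gamma_n$ are exactly the pairs of one type $\tau$.

*Step 1: a homogeneous limit.* We construct a random family $J$ of $k$-subsets of $\mathbb Q$ with these properties:

- $\Pr(x\in J)\ge\delta$ for every $x$;
- for disjoint $x,y$, the probability $\Pr(x,y\in J)$ is a number $c(\sigma)$ depending only on the type $\sigma$ of $(x,y)$;
- $c(\tau)=0$.

Write $\mathbb Q$ as an increasing union of finite sets $Q_r$. Fix $r$. Each $2k$-subset of $[n]$ has exactly one ordered partition $(x,y)$ of each type. Colour the subset by the list of the integers $\lfloor r\Pr(x,y\in I_n)\rfloor$, indexed by type.

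The number of colours is bounded independently of $n$. By Ramsey's theorem, for large $n$ there is a homogeneous set of size $|Q_r|$. Restrict $I_n$ to the $k$-subsets of this set, and identify the set with $Q_r$ in order. This gives a random family $J_r$ in which the probabilities for two pairs of the same type in $Q_r$ differ by at most $1/r$.

The space of all families of $k$-subsets of $\mathbb Q$ is compact and metrizable in the product topology. So the laws of the $J_r$ have a weakly convergent subsequence. Events depending on finitely many $k$-sets are both open and closed, so their probabilities converge. The limit $J$ has the three required properties.

*Step 2: the function $c$ is constant.* Any two types are connected by swaps of adjacent letters. It therefore suffices to consider types $\sigma,\sigma'$ where $\sigma'$ arises from $\sigma$ by replacing one occurrence of XY by YX.

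Assign increasing rational numbers to the other $2k-2$ letters. Let $a$ and $b$ be the resulting $(k-1)$-sets for X and Y. In the open interval corresponding to the two omitted letters, choose rationals
$$s_1<t_1<s_2<t_2<\cdots.$$
Let $f_i$ and $f'_j$ be the indicators of the events $a\cup\{s_i\}\in J$ and $b\cup\{t_j\}\in J$. In the Hilbert space $L^2$,
$$\langle f_i,f'_j\rangle=
\begin{cases}c(\sigma)&\text{if }i\le j,\\ c(\sigma')&\text{if }i>j.\end{cases}$$
Both sequences are bounded. Passing to a common subsequence, we may assume that they converge weakly, to $f$ and $f'$ respectively. Then
$$c(\sigma)=\lim_i\lim_j\langle f_i,f'_j\rangle
=\langle f,f'\rangle
=\lim_j\lim_i\langle f_i,f'_j\rangle=c(\sigma').$$

*Step 3: a contradiction.* Since $c(\tau)=0$, the function $c$ is identically zero. Take more than $1/\delta$ pairwise disjoint $k$-sets. The events that they belong to $J$ have pairwise intersections of probability zero, yet each has probability at least $\delta$. This is impossible. ∎

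### 4.3. Proof of Proposition 8

It remains to remove short cycles, which we do by Erdős's deletion method [12].

By Lemma 10, choose $n$ with $\chi_f(\Gamma_n)\ge1/\eta$, and set $M=(2m+1)n$. By linear programming duality, $\Gamma_n$ has nonnegative integer vertex weights, of total $\nu>0$, such that every independent set has weight at most $\eta\nu$. Replace each vertex by as many nonadjacent copies as its weight, keeping all arcs between copies. The resulting digraph $\Gamma'$ has $\nu$ vertices and satisfies $\alpha(\Gamma')\le\eta\nu$.

Fix $q$, put $\lambda=2/\eta^2$, and let $N$ be large. Replace each vertex $x$ of $\Gamma'$ by a set $V_x$ of $N$ vertices. For every arc $x\to y$ of $\Gamma'$, include each possible arc from $V_x$ to $V_y$ independently with probability $\lambda/N$. With probability tending to $1$ as $N\to\infty$, both of the following hold.

- **For every arc $x\to y$, any two subsets of $V_x$ and $V_y$ of size at least $\eta N$ are joined by an arc.** The failure probability is at most
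$$\nu^2\,4^N(1-\lambda/N)^{\eta^2N^2}\le\nu^2\,4^Ne^{-2N},$$
which tends to zero.
- **There are at most $\nu N/2$ cycles of length at most $q$.** Their expected number is at most $\sum_{j=3}^q(\nu\lambda)^j$, which does not depend on $N$. So Markov's inequality applies.

Fix such an outcome, and delete one vertex from each cycle of length at most $q$. The remaining digraph $G$ has girth greater than $q$ and at least $\nu N/2$ vertices.

Let $I$ be independent in $G$. The vertices $x$ with $|I\cap V_x|\ge\eta N$ form an independent set in $\Gamma'$. Therefore
$$|I|\le(\eta\nu)N+\nu(\eta N)\le4\eta|G|.$$

Finally, the projection $G\to\Gamma_n$ preserves arcs and their directions. So $G$ is acyclic, and by Lemma 9 its rising walks have length at most $M$. ∎

This completes the proofs of Theorems 7 and 2.

## 5. A tree for which every orientation fails

We need one more construction. It builds on Gyárfás's observation that shift graphs, in their natural orientation, have no induced antidirected path of three arcs (see [10]).

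Fix $g\ge3$. By Erdős's theorem [12], there are graphs of girth greater than $3g$ and arbitrarily large chromatic number. Let $Z$ be an acyclic orientation of such a graph. Define a digraph $B$ on the $6$-windows $x=(x_0,\dots,x_5)$ of $Z$, with two kinds of arcs $x\to y$:

- a *short* arc if $(x_0,\dots,x_4)=(y_1,\dots,y_5)$;
- a *long* arc if $x_4=y_1$.

**Lemma 11.** *$B$ is an oriented graph with no odd cycle of length at most $g$. Its dichromatic number tends to infinity with $\chi(Z)$.*

*Proof.* If $x$ and $y$ are adjacent, then $x_1$ and $y_1$ are joined by a directed path in $Z$. This path has length $1$ for a short arc and length $3$ for a long arc. In particular there are no loops.

Name the two windows so that the path goes from $x_1$ to $y_1$. Then the only possible arcs are a short arc $y\to x$, which requires $y_1=x_2$, and a long arc $x\to y$, which requires $y_1=x_4$. These conditions exclude each other, so $B$ is oriented.

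An odd cycle of length at most $g$ in $B$ would give a closed walk of odd length at most $3g$ in $Z$. This contradicts the girth of $Z$.

If $x\to y\to z\to w$ are three short arcs, then $w_4=x_1$, so $w\to x$ is a long arc. Thus the four consecutive $6$-windows of any $9$-window form a directed cycle. Lemma 6 now gives the last assertion. ∎

**Lemma 12.** *Every induced forest $F$ of $B$ satisfies the following rules.*

- **(R1)** *$F$ has no directed path of three short arcs.*
- **(R2)** *$F$ has no antidirected path of three long arcs.*
- **(R3)** *If $x\to y$ and $x\to y'$ are distinct short arcs of $F$, then every other arc of $F$ at $y$ is short and leaves $y$. The same holds with all directions reversed.*

*Proof.* We have just seen that a directed path of three short arcs closes to a cycle. This proves (R1).

If $y'\leftarrow x\to y\leftarrow z$ is a path of long arcs, then $z_4=y_1=x_4=y'_1$. So $z\to y'$ is an arc, and it closes a cycle. This proves (R2).

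For (R3), note that $y$ and $y'$ agree in coordinates $1,\dots,5$. These coordinates determine all long arcs at a window, and all short arcs entering it. If a vertex $z\ne x$ of $F$ were joined to $y$ by such an arc, it would also be adjacent to $y'$. Then $xyzy'$ would be a cycle in $F$.

In the reversed case, $y$ and $y'$ agree in coordinates $0,\dots,4$. These determine all long arcs at a window and all short arcs leaving it, so the same argument applies. ∎

*Proof of Theorem 3.*

**The tree $T_1$.** Suppose an antidirected orientation $F$ of $T_1$ is induced in $B$. Since every vertex of $F$ is a source or a sink, (R3) has the following consequence: if two short edges of $F$ share a vertex, then both of their other ends are leaves.

In particular, $v_2v_3$ and $v_3v_4$ are not both short. By symmetry, assume that $v_2v_3$ is long. The other two edges at $v_2$ are not both short, because $v_1$ is not a leaf. The other two edges at $v_3$ are not both short, because $v_4$ is not a leaf.

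So $v_2v_3$ is the middle edge of an antidirected path of three long arcs, contradicting (R2). Hence $B$ is $F$-free, and Lemma 11 gives the result.

**The tree $T_2$.** Let $F$ be an orientation of $T_2$. If $F$ contains $\vec P_{10}$, that path is induced, so the graphs in the first part of Theorem 2 are $F$-free. By Lemma 11, it remains to show that if $F$ is induced in $B$, then $F$ contains $\vec P_{10}$.

Let $x$ have depth at most $8$. Suppose $x$ sends short arcs to two children, one of which is $y$. By (R3), $y$ sends short arcs to all five of its children. Let $z$ be one of them. By (R3) again, $z$ sends short arcs to its children, which exist because $z$ has depth at most $10$. This contradicts (R1).

Thus $x$ sends a short arc to at most one child. Symmetrically, it receives a short arc from at most one child. So every vertex of depth at most $8$ is joined to at least three of its children by long arcs.

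Two long arcs at the root have the same direction. The rules (R1)–(R3) and the desired conclusion are invariant under reversing all arcs, so assume that both leave the root.

Now suppose a vertex $x$ sends long arcs to two children $y,y'$. By (R2), no child of $y$ sends a long arc to $y$. If $y$ has depth at most $8$, it therefore sends long arcs to at least three children. Repeating this argument from the root gives a directed path to a vertex of depth $9$. This path is a copy of $\vec P_{10}$. ∎

## 6. Remaining questions

Our constructions do not bear on the undirected Gyárfás–Sumner conjecture, since the host graphs in Theorem 3 depend on the orientation being excluded. In the directed setting, we leave three questions open.

1. Do $\vec P_5$-free oriented graphs of bounded clique number have bounded dichromatic number?
2. What is the least $t$ for which triangle-free $\vec P_t$-free oriented graphs have unbounded dichromatic number? By [2] and Theorem 2, $7\le t\le10$.
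3. Does the conjecture hold for every antidirected path?
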